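\documentclass[a4paper, 12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, booktabs, enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
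\newcommand{\DC}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\title{Counting divisorial contractions with centre\\ an arbitrary terminal 3-fold point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide for every terminal 3-fold point whether it is the centre of finitely or infinitely many divisorial contractions, counted up to isomorphism over the base. This extends a theorem of Paemurru on smooth points and $cA$-points. The number is uncountable at smooth points, at an explicit class of $cA/n$-points and at $cD_4$-points with irreducible cubic term, and it is finite at all other points. At singular points we parametrise the infinite families and give a single formula for their dimension. We also show that, in any dimension, the number of divisorial contractions with centre a given isolated singularity is never countably infinite.
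\end{abstract}

\tableofcontents

\section{Introduction}

To find the Sarkisov links that start from a Fano variety $X$, one has to go through all divisorial contractions to $X$. Here a \emph{divisorial contraction} means a proper birational morphism $\varphi\colon Y \to X$ of varieties with terminal singularities which has $-K_Y$ relatively ample and whose exceptional locus is one prime divisor.

In dimension three, the contractions to points are described as weighted blowups by work of Kawamata, Hayakawa, Kawakita and Yamamoto, apart from those of discrepancy $1$ to $cD$-points and $cE$-points. The coordinates in these descriptions depend on the contraction. One entry of the classification may therefore stand for a single contraction to $X$ or for a continuum of them. This leads to the following problem, which is part of \cite[Problem~1.4]{Pae24}.

\begin{problem} \label{pro:count}
Let $\DC(P)$ be the set of divisorial contractions to $X$ with centre a point $P$, up to isomorphism over $X$. Decide from the singularity $P$ whether $\DC(P)$ is finite, countably infinite or uncountable.
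\end{problem}

Several 3-dimensional cases are known. The contraction is unique at a quotient singularity \cite{Kaw96} and at an ordinary double point \cite{Cor00}. Hayakawa \cite{Hay99,Hay00} counted the contractions of minimal discrepancy at non-Gorenstein points. Only finitely many contractions have discrepancy at most $1$, see \cite[Proposition~6.4]{Pae24}; by \cite{Kaw05} this settles the types $cAx/2$, $cAx/4$, $cD/3$ and $cE/2$. The closest result to ours is \cite[Theorem~6.5]{Pae24}: at a smooth point or a $cA$-point, $\DC(P)$ is uncountable exactly when some contraction has discrepancy greater than $1$. Paemurru asked whether this criterion holds at all points \cite[Question~1.6]{Pae24}. As recorded in \cite{Pae26}, Okada \cite[Remark~6.17]{Oka23} showed that it can fail at a $cE_7$-point.

Theorem~\ref{thm:count} solves Problem~\ref{pro:count} for all terminal 3-fold points. The answer is in Table~\ref{tab:count}, where $cA/1$ means $cA$, and where $(*)$ is the condition that $P$ can be written as
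\[
\VV\bigl(xy + z^k + g_2(t) z^{k-2} + \dots + g_k(t)\bigr) \subseteq \CC^4/\tfrac1n(1,-1,b,0),
\qquad \ord g_j \geq \Bigl(1 + \frac bn\Bigr) j,
\tag{$*$}
\]
with an invariant equation, $k \geq 2$, and $1 \leq b \leq n$ coprime to $n$.

\begin{table}[h!]
\centering
\caption{When $\DC(P)$ is uncountable. In all other cases it is finite.\label{tab:count}}
\begin{tabular}{ll}
\toprule
type of $P$ & $\DC(P)$ is uncountable\\
\midrule
smooth & always\\
$cA/n$, $n \geq 1$ & if $(*)$ holds, or $P$ is $xy + z^2 + t^3$ or $xy + z^3 + t^4$\\
$cD_4$ & if the cubic curve of $P$ is irreducible\\
any other type & never\\
\bottomrule
\end{tabular}
\end{table}

So $\DC(P)$ is finite at every $cE$-point, at every $cD/2$-point and at every $cD_\ell$-point with $\ell \geq 5$. It can be finite and contain contractions of arbitrarily large discrepancy (Example~\ref{exa:cD}). At $cD$-points we obtain an explicit bound for each discrepancy $a \geq 2$. For $\ell \geq 9$ the bound is two, and two can occur.

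When $\DC(P)$ is uncountable, one wants more than its cardinality.

\begin{problem} \label{pro:param}
Parametrise the infinite families in $\DC(P)$.
\end{problem}

Theorem~\ref{thm:families} does this for all singular terminal 3-fold points. The dimension of the family through $\varphi$ is the colength of $\varphi_*\cO_Y(-K_Y)$ in $\cO_X(-K_X)$, with a correction term at Gorenstein points (Definition~\ref{def:m}).

The countably infinite case is absent from Table~\ref{tab:count}. Theorem~\ref{thm:higher} shows, without any classification, that it is absent for isolated singularities of every dimension. We leave the non-isolated case open; it can only arise in dimension at least four.

\begin{question}
Can $\DC(P)$ be countably infinite at a non-isolated terminal singularity?
\end{question}

The 3-dimensional proofs use the classification only in discrepancy greater than $1$, where it is complete. By Kawakita's general elephant theorem, the sheaf $\varphi_*\cO_Y(-K_Y)$ determines $\varphi$ up to finitely many choices. At $cD$-points and $cE$-points we show that the Milnor number of a surface section jumps along this sheaf, and we count the jumps by the branches of a discriminant curve. Our families at $cA/n$-points extend the one-parameter families in the proof of \cite[Theorem~6.5]{Pae24}.

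\section{Preliminaries}

\begin{notation}
We work over $\CC$ and do not assume $\QQ$-factoriality. We write $(\cO, \fm)$ for the analytic local ring of $X$ at $P$. For $\varphi\colon Y \to X$ in $\DC(P)$ with exceptional divisor $E$, put
\[
v := \ord_E, \qquad K_Y = \varphi^*K_X + aE, \qquad I_j := \{h \in \cO \mid v(h) \geq j\}.
\]
The valuation $v$ determines $\varphi$ by \cite[Lemma~3.4]{Kaw01}, and we identify the two. By \cite[Proposition~5.1 and Lemma~5.5]{Pae24}, the set $\DC(P)$ depends only on the analytic germ. Except in Theorem~\ref{thm:higher}, $X$ has dimension three.

A power series \textbf{contains} a monomial if its coefficient is non-zero. Given positive weights, $\wt f$ is the least weight of such a monomial, and the \textbf{initial form} $f_0$ is the part of $f$ of that weight. If $f_0$ is irreducible, the weights define a valuation on $\CC\{x,y,z,t\}/(f)$ with graded ring $\CC[x,y,z,t]/(f_0)$. We call it the \textbf{weighted valuation}. The \textbf{Jacobian ideal} $J \subseteq \cO$ of a hypersurface singularity is generated by the partial derivatives of its equation. It does not depend on the coordinates or on the equation.
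\end{notation}

\begin{definition} \label{def:m}
Let $P$ be singular and $\varphi \in \DC(P)$. Put $M_\varphi := \varphi_*\cO_Y(-K_Y)$ and
\[
m(\varphi) := \dim_\CC \frac{\cO_X(-K_X)}{M_\varphi} -
\begin{cases}
\lceil a / v(\fm) \rceil & \text{if $P$ is Gorenstein,}\\
0 & \text{otherwise.}
\end{cases}
\]
A \textbf{family} over a variety $T$ is an injective map $T \to \DC(P)$ given by weighted blowups with fixed weights, in coordinates whose Taylor coefficients are regular functions on $T$.
\end{definition}

If $P$ is Gorenstein, we identify $M_\varphi$ with $I_a$.

\begin{definition}
A $cD$-point or $cE$-point has an equation $x^2 + g(y,z,t)$ with $g$ of multiplicity $3$. Its \textbf{cubic curve} is the curve in the projectivised tangent space cut out by $x$ and the cubic part of the equation. It is independent of the choices. We call it \textbf{irreducible} if the cubic part of $g$ is an irreducible polynomial. In that case $P$ is a $cD_4$-point.
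\end{definition}

We now state the part of the classification that we need. It is due to Kawakita (\cite{Kaw02,Kaw03}, \cite[Theorems~1.2 and~1.3]{Kaw05}, \cite{Kaw12}) and Yamamoto \cite[§2]{Yam18}, with the simplification \cite[Theorem~6.1(3)]{Pae24}. It is tabulated in \cite[§4]{Che23}. We have renamed some variables and parameters.

\begin{theorem} \label{thm:class}
Let $P$ be singular and let $\varphi \in \DC(P)$ have discrepancy $a > 1$. Then in suitable analytic coordinates $x,y,z,t$ (and $w$), $\varphi$ is a weighted blowup, $v$ is the valuation defined by the weights, and one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $X = \VV(xy + g) \subseteq \CC^4/\frac1n(1,-1,b,0)$ with $n \geq 1$, $b$ coprime to $n$ and $g \in \CC\{z^n,t\}$. The weights are $\frac1n(r_1,r_2,e,n)$ and $a = e/n$. Here $r_1 + r_2 = ke$, the series $g$ has weight $ka$ and contains $z^k$, and $(e - br_1)/n$ is an integer coprime to $r_1$.
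\item $X = \VV(xy + z^2 + t^3)$, the weights are $(1,5,3,2)$ and $a = 4$.
\item $P$ is isomorphic to $\VV(xy + z^3 + t^4)$ or is a $cD_4$-point, the weights are $(3,4,2,1)$ and $a = 3$. The equation has weight $6$ and contains $x^2$, $z^3$ and $yt^2$, but not $yz$.
\item $P$ is a $cD$-point or a $cE$-point, and one of the following holds for an integer $r \geq a$.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item The weights are $(r+1,r,a,1)$ with $2r+1 = ak$. The equation has the form $x^2 + xq(z,t) + p(y,z,t)$, has weight $2r+1$ and contains $y^2t$ and $z^k$.
\item The weights are $(r+1,r,a,1,r+2)$ with $r+1 = ak$. The equations are
\[
x^2 + yw + p(y,z,t) = yt + z^k + tq(z,t) + w = 0,
\]
where $\wt p \geq 2r+2$ and $\wt q \geq r$.
\item The weights are $(r+1,r,a,1,2r+1)$ with $a \in \{2,4\}$. The equations are
\[
x^2 + tw + p(y,z,t) = y^2 + 2xq_1(z,t) + q_2(z,t) + w = 0,
\]
where $\wt p \geq 2r+2$, $\wt q_1 \geq r-1$ and $\wt q_2 \geq 2r$. Moreover $p$ contains $z^{(2r+2)/a}$ or $q_2$ contains $z^{2r/a}$.
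\item The weights are $(r,r,2,1)$ with $r$ odd, and $a = 2$. The equation has weight $2r$ and contains $z^r$.
\end{enumerate}
\item $P$ is a $cE$-point, the weights are $(5,3,2,2,7)$ or $(7,5,3,2)$, and $a = 2$.
\item $P$ is a $cD/2$-point. Either $a = e/2$ and the weights are $\frac12(r+2,r,e,2)$ on $\CC^4/\frac12(1,1,1,0)$ or $\frac12(r+2,r,e,2,r+4)$ on $\CC^5/\frac12(1,1,1,0,1)$, with $r \geq e$; or $a = 2$ and the weights are $(r+1,r,2,1,2r+1)$ on $\CC^5/\frac12(1,1,1,0,0)$, with $r \geq 3$.
\end{enumerate}
Conversely, every weighted blowup of a terminal singularity as in \textup{(A)} or \textup{(B)} is a divisorial contraction.
\end{theorem}

\begin{remark}
The conditions on powers of $z$ in (D) say that $E$ misses the $z$-vertex of the weighted projective space. At that vertex $K_Y$ would be Cartier and $E$ would not be, which is impossible on a terminal 3-fold by \cite[Corollary~5.2]{Kaw88}.
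\end{remark}

\begin{theorem}[{\cite{Kaw03}, \cite[Theorem~1.5]{Kaw05}}] \label{thm:elephant}
For $\varphi \in \DC(P)$, a general member $S_Y$ of $|{-K_Y}|$ over the germ of $P$ has only Du Val singularities.
\end{theorem}

The normal surface $S_Y$ does not contain $E$, since otherwise the relatively ample divisor $S_Y - E$ would be disjoint from $E$. Put $S := \varphi_*S_Y$. Then $K_Y + S_Y = \varphi^*(K_X + S)$ is Cartier, and $(Y,S_Y)$ is plt by inversion of adjunction. Hence the pair $(X,S)$ is canonical, $S$ is Du Val, and $S_Y \to S$ is crepant.

We use the following facts about the Milnor number $\mu$ of $F \in \CC\{x,y,t\}$. See \cite{AGZV85} for the first two and \cite[Proposition~II.1.2]{Tei73} for the third.
\begin{enumerate}[label=(M\arabic*)]
\item The Milnor number is upper semicontinuous.
\item If $F^*$ is quasihomogeneous with an isolated singularity and $\wt F \geq \wt F^*$, then $\mu(F) \geq \mu(F^*)$. If $\wt F \geq 6$ for the weights $(3,2,1)$, then $\VV(F)$ is not Du Val.
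\item If $F$ and $F|_{t=0}$ have isolated singularities, then the ideal $(F, \partial_x F, \partial_y F)$ has colength $\mu(F) + \mu(F|_{t=0})$.
\end{enumerate}

\section{Anticanonical sections}

In this section we show that only finitely many contractions lie outside the types (A), (B) and (C). The first lemma adapts the argument of \cite[Proposition~6.4]{Pae24} to a linear system.

\begin{lemma} \label{lem:fibres}
The map $\varphi \mapsto M_\varphi$ has finite fibres on $\DC(P)$.
\end{lemma}

\begin{proof}
Let $\mathcal M \subseteq |{-K_X}|$ be the linear system defined by $M_\varphi$. Take a resolution $\pi\colon W \to X$ such that $\pi^*\mathcal M = \mathcal M_W + Z$, with $\mathcal M_W$ free and $Z$ an exceptional $\QQ$-divisor. Since $(X,S)$ is canonical for general $S \in \mathcal M$, we have $Z \leq K_{W/X}$. So every divisor $F$ that is exceptional over $W$ satisfies
\[
\ord_F \mathcal M = \ord_F Z \leq \ord_F K_{W/X} < a(F,X).
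\]
If $M_{\varphi'} = M_\varphi$, then the exceptional divisor $E'$ of $\varphi'$ satisfies $\ord_{E'} \mathcal M \geq a(E',X)$. It is therefore one of the finitely many exceptional divisors of $\pi$.
\end{proof}

\begin{proposition} \label{prop:easy}
Let $P$ be singular. Only finitely many $\varphi \in \DC(P)$ have discrepancy at most $1$ or are of type \textup{(E)} or \textup{(F)}. All of them have $m(\varphi) = 0$.
\end{proposition}

\begin{proof}
If $P$ is Gorenstein, then $v(\fm) \geq a$ in these cases, so $M_\varphi = \fm$.

If $P$ is not Gorenstein, we claim that $M_\varphi = \cO_X(-K_X)$. Every $D \in |{-K_X}|$ passes through $P$, and $\ord_E D - a$ is an integer because $K_X + D$ is Cartier. This gives $\ord_E D \geq a$ when $a \leq 1$. In type (F), the module $\cO_X(-K_X)$ is generated by the anti-invariant coordinates, and each of them has weight at least $a$. This proves the claim.

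In both cases $m(\varphi) = 0$, and Lemma~\ref{lem:fibres} gives finiteness.
\end{proof}

Now let $\varphi$ be of type (D), with $P$ a $cD_\ell$-point or a $cE_\ell$-point. Then
\[
I_i = (x,y,z,t^i) \quad \text{and} \quad \cO/I_i = \CC[t]/(t^i) \qquad \text{for } 1 \leq i \leq a.
\]
In particular $m(\varphi) = 0$. Let $\mu_i$ be the least Milnor number of a surface $\VV(h) \subseteq X$ with $h \in I_i \setminus \fm^2$. It is attained when $h$ is general modulo a high power of $\fm$, and $\mu_1 = \ell$.

\begin{lemma} \label{lem:jump}
For $\varphi$ of type \textup{(D)} we have $a \leq \dim_\CC \cO/J$ and $\mu_a - \mu_{a-1} \geq 1$. If $P$ is a $cD_\ell$-point, then $\mu_a - \mu_{a-1} \geq \ell - 3$.
\end{lemma}

\begin{proof}
\emph{Step 1: the equation.} In (D2) and (D3) we eliminate $w$. Then in (D1)--(D3) we have an equation $f$ of weight $2r+1$ for the weights $(r+1,r,a,1)$, and it contains $y^2t$. Its quadratic part has rank one and contains none of $y^2, z^2, t^2$, so it equals $x^2$. In (D4) the quadratic part is the square of a linear form in $x$ and $y$. By a linear change, Weierstrass preparation and completing the square, all of which respect the weights, we may assume $f = x^2 + g(y,z,t)$ with $g \in \fm^3$. As $r$ is odd, $g$ still contains $z^r$.

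In every case the partial derivatives of $f$ have weight at least $r \geq a$. So $J \subseteq I_a$, which proves the first inequality.

\emph{Step 2: a lower bound for $\mu_a$.} A general element of $I_a$ cuts out a surface $z = \phi(x,y,t)$ with $\phi \in (x,y,t^a)$. Its equation $F := f(x,y,\phi,t)$ has quadratic part $x^2$, and $\wt F \geq \wt f$.

In (D1)--(D3), it follows that $F$ has weight at least $2r$ for the weights $(r, r - \frac12, 1)$. Indeed, every monomial of $F$ is divisible by one of
\[
x^2,\quad xyt,\quad xy^2,\quad xt^r,\quad y^3,\quad y^2t,\quad yt^{r+1},\quad t^{2r+1}.
\]
Comparing with $x^2 + y^2t + t^{2r}$ by (M2) gives $\mu_a \geq 2r+1$. In (D4), comparing with $x^2 + y^2 + t^{2r}$ gives $\mu_a \geq 2r-1$.

\emph{Step 3: an upper bound for $\mu_i$ when $f$ contains $y^2t$.} Completing the square in $x$ and scaling $y$ leaves $z$ and $t$ unchanged and gives
\[
f = x^2 + y^2(t + h) + y\,p_1(z,t) + p_0(z,t), \qquad h \in (y,z,t^2).
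\]
Let $\Sigma_0$ be the set of monomials of $tp_0$, and let $\Sigma_1$ be the set of squares of monomials of $p_1$. All members of $\Sigma_0 \cup \Sigma_1$ have degree at least $4$, and $t^4$ is not among them. The following table lists a member $z^\kappa t^\varepsilon$ of $\Sigma_0 \cup \Sigma_1$, and a lower bound for the weights of the members of $\Sigma_0 \cap \Sigma_1$, where $z$ and $t$ have weights $a$ and $1$. In (D3) at least one of the two rows applies.
\[
\begin{array}{lllll}
\toprule
& z^\kappa t^\varepsilon & a\kappa + \varepsilon & \text{bound on } \Sigma_0 \cap \Sigma_1 & \text{reason for the bound}\\
\midrule
\text{(D1)} & z^k t & 2r+2 & 2r+2 & \wt p_1 \geq r+1\\
\text{(D2)} & z^{2k} & 2r+2 & 2r+2 & \wt p_1 \geq r+1\\
\text{(D3)} & z^{(2r+2)/a}\, t & 2r+3 & 2r+4 & \wt p_1 \geq r+2\\
\text{(D3)} & z^{2r/a}\, t^2 & 2r+2 & 2r+4 & \wt p_1 \geq r+2\\
\text{(D4)} & z^r t & 2r+1 & 2r+1 & \wt p_0 \geq 2r\\
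\bottomrule
\end{array}
\]
The listed monomials survive the completion of the square. In (D1) the integer $k$ is odd and $q(z,0)$ has order at least $(k+1)/2$, so $q^2$ does not contain $z^k$. In (D3) we have $p_0 = p(0,z,t) - tq_2 - t^2q_1^2$, and $p$ has no term of weight $2r+1$.

Let $1 \leq i < a$. We claim that
\begin{equation} \label{equ:upper}
\mu_i \leq i\kappa + \varepsilon.
\end{equation}
A monomial with $(a,1)$-weight $d$ and $t$-exponent $\varepsilon'$ has $(i,1)$-weight $\frac ia d + (1 - \frac ia)\varepsilon'$. Members of $\Sigma_0 \cap \Sigma_1$ have $\varepsilon' \geq 2$. By the table, their $(i,1)$-weights are strictly greater than $i\kappa + \varepsilon$.

Take a rational number $s$ slightly greater than $i$. Then a unique member $z^{\kappa'}t^{\varepsilon'}$ of $\Sigma_0 \cup \Sigma_1$ has least $(s,1)$-weight, say $N$, and $N > 4$. This member also has least $(i,1)$-weight, so it lies in only one of the two sets. For the weights $(\frac{N-1}2, \frac{N-2}2, s, 1)$, the initial form of $f$ is therefore
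\[
x^2 + y^2t + \gamma z^{\kappa'}t^{\varepsilon'-1} \qquad \text{or} \qquad x^2 + y^2t + \gamma y z^{\kappa'/2}t^{\varepsilon'/2}, \qquad \gamma \neq 0.
\]
Its section $z = t^i$ is a Du Val singularity of type $D_{i\kappa' + \varepsilon'}$. The initial form is a limit of equations obtained from $f$ by rescaling the coordinates, and rescaling permutes the sections $z = ct^i$. By (M1), one of the sections $z = ct^i$ of $X$ has Milnor number at most $i\kappa' + \varepsilon' \leq i\kappa + \varepsilon$. This proves \eqref{equ:upper}.

In every row of the table, Step~2 gives $\mu_a \geq a\kappa + 2\varepsilon - 3$. Using \eqref{equ:upper} for $i = a-1$ and for $i = 1$, we obtain
\[
\mu_a - \mu_{a-1} \geq \kappa + \varepsilon - 3 \geq \ell - 3 \geq 1.
\]

\emph{Step 4: type \textup{(D4)} when $g$ does not contain $y^2t$.} The surface $\VV(F)$ of Step~2 is Du Val by Theorem~\ref{thm:elephant}. By (M2), $F$ contains a monomial of $(3,2,1)$-weight less than $6$. Since $\wt F \geq 2r$ and the quadratic part is $x^2$, this monomial is $y^2t$, or else $r = 3$ and it is $yt^3$.

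If $r \geq 5$, then the cubic part of $g$ is a combination of $y^3$ and $y^2z$, so $F$ does not contain $y^2t$. Hence $r = 3$. The cubic part of $g$ is then $B(y,z) + \gamma yzt$, where $B$ contains $z^3$. If it is square-free, then $P$ is a $cD_4$-point, and $\mu_2 \geq 5$ suffices.

Otherwise $\gamma = 0$, and after a change $z \mapsto z + \lambda y$ we may assume that $z^2$ divides $B$. Now $F$ does not contain $y^2t$, so it contains $yt^3$, and so does $g$. For general $c$, the section $t = cy$ of $X$ has cubic part $B$ and contains $y^4$. It is of type $D_5$ or $E_6$, so $P$ is a $cD_5$-point or a $cE_6$-point. On the other hand, $F$ has weight at least $18$ for the weights $(9,6,4)$. Comparing with $x^2 + y^3 + yt^3$ gives $\mu_2 \geq 7$, as required.
\end{proof}

\begin{proposition} \label{prop:D}
The set $\DC(P)$ contains only finitely many contractions of type \textup{(D)}. If $P$ is a $cD_\ell$-point, then at most $2\lfloor (\ell+2)/(\ell-3) \rfloor$ of them have any given discrepancy.
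\end{proposition}

\begin{proof}
The discrepancy is bounded by Lemma~\ref{lem:jump}, so we fix $a$. Take contractions $\varphi_1, \dots, \varphi_N$ of type (D) and discrepancy $a$ whose ideals $I_a^{(1)}, \dots, I_a^{(N)}$ are pairwise distinct. We claim that
\begin{equation} \label{equ:sum}
\sum_{j=1}^N \bigl(\mu_a^{(j)} - \mu_{a-1}^{(j)}\bigr) \leq \ell + 2.
\end{equation}

Choose new functions $t \in \fm$ and then $z \in \fm$, both general modulo a high power of $\fm$. Then $\cO/I_a^{(j)} = \CC[t]/(t^a)$, so there is a unique polynomial $p_j(t)$ of degree less than $a$ with $z - p_j \in I_a^{(j)}$. The polynomials $p_j$ depend linearly on $z$. They are pairwise distinct, because the ideals are distinct and $z$ is general.

The curve $z = t = 0$ is an ordinary cusp. By Weierstrass preparation there are $x$ and $y$ such that
\[
X = \VV\bigl(x^2 + y^3 + \alpha(z,t) y + \beta(z,t)\bigr).
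\]
Put $\Delta := 4\alpha^3 + 27\beta^2$. By (M3), the order of $\Delta$ on a smooth curve germ in the $(z,t)$-plane is two more than the Milnor number of the surface lying over it. In particular $\Delta(z,0)$ has order $\ell+2$. So, up to a unit, $\Delta = \prod_{l=1}^{\ell+2} (z - \zeta_l(t))$ with Puiseux series $\zeta_l$. For general $c \in \CC$ we get
\begin{equation} \label{equ:puiseux}
\mu\bigl(\VV(z - p_j - ct^i)\bigr) + 2 = \sum_{l=1}^{\ell+2} \min\{i, \ord(\zeta_l - p_j)\}.
\end{equation}
For $i = a$ the left side is at least $\mu_a^{(j)} + 2$. For $i = a-1$ it equals $\mu_{a-1}^{(j)} + 2$: the linear map $(z,c) \mapsto z - p_j - ct^{a-1}$ from $\fm \times \CC$ to $I_{a-1}^{(j)}$ is surjective, so it takes a general element to a general element. Subtracting the two cases of \eqref{equ:puiseux}, we find that at least $\mu_a^{(j)} - \mu_{a-1}^{(j)}$ indices $l$ satisfy $\ord(\zeta_l - p_j) > a-1$. No index does so for two values of $j$, since the $p_j$ are distinct and have degree at most $a-1$. This proves \eqref{equ:sum}.

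By Lemma~\ref{lem:jump} we obtain $N \leq \ell+2$, and finiteness follows from Lemma~\ref{lem:fibres}. At a $cD_\ell$-point we obtain $N \leq (\ell+2)/(\ell-3)$. It remains to show that three distinct contractions $v_1, v_2, v_3$ of type (D) and discrepancy $a$ cannot have the same ideal $I_a$.

Suppose they do. Then they also share $I_2 = I_a + \fm^2$. Let $S$ be the Du Val surface cut out by a general element of $I_a$. It has type $E$, or type $D_d$ with $d = \mu_a \geq 5$. The linear system that $I_a$ induces on the exceptional divisor $E_j$ has a non-zero moving part, because in the coordinates of Theorem~\ref{thm:class} the function $z/t^a$ is not constant on $E_j$. By Bertini's theorem, the strict transform of $S$ meets $E_j$ generically transversally along a curve $C_j$ that is not contained in any proper closed subset fixed in advance. So $\ord_{C_j}(h|_S) = v_j(h)$ for all $h$ in any finite subset of $\cO$ fixed in advance.

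It follows that $C_1, C_2, C_3$ are distinct curves on the minimal resolution of $S$, and that along each of them $\fm$ has order $1$ and $I_2$ has order at least $2$. Thus the three curves have multiplicity one in the fundamental cycle, and the functions of order at least $2$ are the same for all three. In type $E$ there are at most two curves of multiplicity one. On $x^2 + y^2t + t^{d-1} = 0$ with $d \geq 5$ there are three, but $t$ has order $2$ along one of them and order $1$ along the other two. This is a contradiction.
\end{proof}

\section{Families of weighted blowups}

We now describe all contractions of types (A), (B) and (C) in one fixed system of coordinates. Primed letters denote the coordinates that Theorem~\ref{thm:class} attaches to a given contraction.

\begin{lemma} \label{lem:monomial}
Let $Z = \VV(xy + g(z,t)) \subseteq \CC^4$ have an isolated singularity. Let $v = \lambda \ord_F$ be a divisorial valuation centred at the origin, with log discrepancy $A(v) := \lambda(a(F,Z) + 1)$. Then $v(z) + v(t) \leq A(v)$. If equality holds, then $v$ is the weighted valuation with weights $v(x), v(y), v(z), v(t)$, and $\wt g = v(x) + v(y)$.
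\end{lemma}

\begin{proof}
We may take $\lambda = 1$. The form $dx \wedge dz \wedge dt / x$ generates $\omega_Z$, so
\[
\eta := \frac{dx}x \wedge \frac{dz}z \wedge \frac{dt}t
\]
has order $A(v) - 1 - v(z) - v(t)$ along $F$. Take local coordinates $u, s_1, s_2$ at a general point of $F = \VV(u)$, and let $\bar x, \bar z, \bar t$ be the leading terms of $x,z,t$ in their expansions in $u$. Then $\eta$ has at most a simple pole along $F$, and its residue is that of $d\log\bar x \wedge d\log\bar z \wedge d\log\bar t$. This gives the inequality.

If equality holds, the residue is non-zero, so $\bar x, \bar z, \bar t$ are algebraically independent. Hence $v(xy) = v(g) = \wt g$. The natural map from the 3-dimensional domain $\CC[x,y,z,t]/(xy + g_0)$ to the graded ring of $v$ has 3-dimensional image. So it is injective, and $v$ is the weighted valuation.
\end{proof}

Suppose that $P$ admits a contraction of type (A). Since $a > 1$, the lowest-degree part of $g$ is a multiple of $z^k$, and $k \geq 2$. Apply Weierstrass preparation, absorb the unit in $x$, and if $n = 1$ translate $z$. This presents $P$ as
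\begin{equation} \label{equ:cA}
\VV(xy + g) \subseteq \CC^4/\tfrac1n(1,-1,b,0), \qquad g = z^k + \sum_{j=2}^k g_j(t) z^{k-j}, \qquad \ord g_j > j,
\end{equation}
with $g$ invariant and $1 \leq b \leq n$.

\begin{construction} \label{con:cA}
Fix any presentation \eqref{equ:cA} of $P$ and put $\sigma := \min_j (\ord g_j)/j$. This is finite because the singularity is isolated. Call a triple of positive integers $(r_1,r_2,e)$ \textbf{admissible} if
\[
n < e \leq n\sigma, \qquad r_1 + r_2 = ke, \qquad (e - br_1)/n \text{ is an integer coprime to } r_1.
\]
There are finitely many admissible triples. For each one, give the variables the weights $\frac1n(r_1,r_2,e,n)$. If $r_1 \leq r_2$, let $U$ be the vector space spanned by the monomials
\[
x^i t^j \qquad \text{with} \quad i \geq 1, \quad i \equiv b \pmod n, \quad ir_1 + jn < e.
\]
For $h \in U$ put
\begin{equation} \label{equ:shear}
z_h := z - h, \qquad y_h := y + \frac{g(z,t) - g(z_h,t)}x.
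\end{equation}
Then $xy_h + g(z_h,t) = xy + g(z,t)$. Let $\varphi_h$ be the weighted blowup in the coordinates $x, y_h, z_h, t$. If $r_1 > r_2$, do the same with $(x,r_1,b)$ and $(y,r_2,-b)$ exchanged.
\end{construction}

\begin{proposition} \label{prop:A}
For each admissible triple, $h \mapsto \varphi_h$ is a family over $U$, and $m(\varphi_h) = \dim U$. Every contraction of type \textup{(A)} belongs to one of these families.
\end{proposition}

\begin{proof}
Say $r_1 \leq r_2$, so that $r_2 \geq e$. Each $\varphi_h$ is a divisorial contraction by Theorem~\ref{thm:class}. For $h' \neq h$, its valuation takes the value $\wt(h - h') < e/n$ on $z_{h'}$. So $h \mapsto \varphi_h$ is injective.

The form $dx \wedge dz \wedge dt/x$ has the character of $z$. Hence $\cO_X(-K_X)$ is the module of functions of that character on the index-one cover. The colength of $M_{\varphi_h}$ is the number of monomials of that character with weight less than $e/n$. These are the monomials spanning $U$, together with $1, t, \dots, t^{e-1}$ when $n = 1$. So $m(\varphi_h) = \dim U$.

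Now let $v$ be of type (A), with discrepancy $a = e/n$. We regard $v$ as the weighted valuation on the index-one cover in the coordinates $x',y',z',t'$. It has $A(v) = a+1$. The integer $k$ is the same for both presentations, since the cover is a $cA_{k-1}$-point. We may assume $v(y') \geq v(x')$. Then $y'$ and $z'$ lie in the ideal $\tilde I := \{v \geq a\}$ of the cover.

We claim that $y', z', t$ together with one of $x, y$ generate the maximal ideal of the cover. The two equations agree up to a unit. If $k = 2$, the quadratic forms $xy + z^2$ and $x'y' + \gamma z'^2$ are proportional. So $x,y,z$ and $x',y',z'$ span the same subspace of the cotangent space, and $xy + z^2$ vanishes modulo $y', z'$. Thus $x$ and $y$ cannot both lie in the span of $y', z'$, which proves the claim. If $k \geq 3$, the linear parts of $x', y'$ are those of $x,y$ up to order and scaling. Moreover $x'$ and $y'$ lie in the Jacobian ideal, so they have order at least $k-1$ modulo $(x,y)$. Since $2k-2 > k$, comparing terms of degree $k$ modulo $(x,y)$ shows that the linear parts of $z$ and $z'$ are proportional modulo $x,y$. The claim follows again.

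By symmetry, assume that the generators are $y', z', x, t$. Then $z \equiv p(t) + h(x,t)$ modulo $\tilde I$, for polynomials $p \in (t)$ and $h \in (x)$. We may assume that all their monomials have the character of $z$ and have value less than $a$ under $v$. Define $y_h$ and $z_h$ by \eqref{equ:shear} and put $z_1 := z_h - p$. The equation becomes $xy_h + g(z_1 + p, t)$. We have $v(z_1) \geq a$, and $v(t) \geq 1$ because $t$ is invariant. By Lemma~\ref{lem:monomial}, $v$ is the weighted valuation in $x, y_h, z_1, t$, with $v(z_1) = a$ and $v(t) = 1$.

The four weights are the degrees of the minimal generators of the graded ring of $v$. So they agree up to order with the weights of the primed coordinates. Writing $v(x) = r_1/n$ and $v(y_h) = r_2/n$, we get $r_1 + r_2 = ke$, and $g(z_1 + p, t)$ has weight $ka$. The coefficient of $z_1^{k-1}$ in this series is $kp$, so $\wt p \geq a$. Hence $p = 0$ and $a \leq \sigma$.

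The number $(e - br_1)/n = v(z_1/x^b)$ is an integer, because $z_1/x^b$ is invariant. Let $d$ be its greatest common divisor with $r_1 = v(x^n)$. Since $y_h$ has the weight and the character of $z_1^k/x$, every invariant monomial in $x, y_h, z_1$ has weight divisible by $d$. So if $d \nmid j$, all sections of $\cO_Y(-jE)$ vanish on the curve $t = 0$ in $E$. But $Y$ is smooth at a general point of this curve, and $\cO_Y(-jE)$ is generated by sections for all large $j$. Thus $d = 1$ and the triple is admissible.

If $h \neq 0$, then $r_1 < e \leq r_2$ and $h \in U$. In all cases $v$ is the valuation of $\varphi_h$.
\end{proof}

\begin{remark}
If $r_1, r_2 \geq e$, then $U = 0$ and the triple gives a single contraction. For $n = 1$ this confirms the expectation stated after \cite[Question~1.6]{Pae24}.
\end{remark}

For types (B) and (C) we use a simple observation. Suppose that $v$ and $v_c$ are weighted valuations on $\cO$ with the same weights, for equations of the same weight. If $v \geq v_c$ on the coordinates that define $v_c$, then $v = v_c$. Indeed, the valuation ideals of $v_c$ are contained in those of $v$ and have the same colengths.

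\begin{proposition} \label{prop:B}
The contractions of type \textup{(B)} to $\VV(xy + z^2 + t^3)$ are the union of two families over $\CC^3$. They have $m(\varphi) = 3$.
\end{proposition}

\begin{proof}
For $c \in \CC^3$ put
\[
t_c := t - c_1x, \qquad z_c := z - c_2x - c_3x^2, \qquad y_c := y + (z^2 + t^3 - z_c^2 - t_c^3)/x.
\]
The equation keeps its form in the coordinates $x, y_c, z_c, t_c$. The weights $(1,5,3,2)$ define pairwise distinct contractions $v_c$. Exchanging $x$ and $y$ gives the second family. Seven monomials have weight less than $4$, so $m = 7 - 4 = 3$.

Let $v$ be of type (B). If $v(x), v(y) \geq 2$, then $v(z^2 + t^3) \geq 4$, which forces $v(z), v(t) \geq 2$. This contradicts $v(\fm) = 1$. So we may assume $v(x) = 1$. The space $\fm/I_2$ is spanned by $x$, so $t \equiv c_1x$ modulo $I_2$. The image of $J = (x',y',z',t'^2)$ in $\cO/I_3$ is spanned by $x'$ and $x'^2$. Since $x \in J$, it is also spanned by $x$ and $x^2$. Since $z \in J$, we get $z \equiv c_2x + c_3x^2$ modulo $I_3$. The equation now gives $v(y_c) \geq 5$, so $v = v_c$.
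\end{proof}

\begin{lemma} \label{lem:terminal}
Let $f$ define a terminal singularity. Suppose that $f$ has weight $6$ for the weights $(3,4,2,1)$ and contains $x^2$, $z^3$ and $yt^2$, but not $yz$. Then the weighted blowup $\varphi$ is a divisorial contraction with $a = 3$ and $m(\varphi) = 1$.
\end{lemma}

\begin{proof}
After scaling, $\partial_y f_0 = t^2$ and $f_0|_{t=0} = x^2 + z^3$. So the affine cone $\VV(f_0)$ is singular only along the $y$-axis. In particular $E$ is a prime divisor. The only point of $E$ with non-trivial stabiliser is the $y$-vertex, so $Y$ is smooth along the rest of $E$.

At the $y$-vertex, $Y$ is the hypersurface $u^{-6}f(u^3x, u^4, u^2z, ut) = 0$ in $\CC^4_{x,t,u,z}/\frac14(1,3,1,2)$. This equation has an isolated singularity, has no linear term, and restricts to $z^3$ on the $z$-axis. So the group acts freely on the hypersurface away from the origin. The equivariant splitting lemma brings the equation to the form $x^2 + t^2 + h(u^2,z)$. This is a terminal singularity of type $cAx/4$ by \cite{Mor85} and \cite[§6]{KSB88}.

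Finally $a = 10 - 6 - 1 = 3$, and $\cO/I_3$ has basis $1, t, t^2, z$.
\end{proof}

\begin{proposition} \label{prop:C}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The contractions of type \textup{(C)} to $\VV(xy + z^3 + t^4)$ form one family over $\CC^*$.
\item A $cD_4$-point admits a contraction of type \textup{(C)} if and only if its cubic curve is irreducible. In that case these contractions form disjoint families over $\CC$, one for each smooth inflection point of the curve.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v$ be of type (C). In the primed coordinates, the derivative of the equation by $y'$ has initial form a multiple of $t'^2$, and the other derivatives have weight at least $3$. Therefore
\begin{equation} \label{equ:jac}
J \subseteq \CC t^2 + I_3 \qquad \text{for every } t \in \cO \text{ with } v(t) = 1.
\end{equation}

(a) For $c \in \CC^*$ put $x_c := cx - t^2$ and $y_c := y/c + t^2 - x_c$. The equation becomes
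\[
x_c^2 + z^3 + y_c(t^2 + x_c).
\]
Lemma~\ref{lem:terminal} gives contractions $v_c$. They are distinct, since $v_c(x_{c'}) = 2$ for $c' \neq c$.

Given $v$, we have $v(x), v(y) \geq 2$ by \eqref{equ:jac}. So $v(z^3 + t^4) \geq 4$, whence $v(z) \geq 2$ and $v(t) = 1$. Then $v(xy) = 4$, so $v(x) = 2$. By \eqref{equ:jac} there is $c \in \CC^*$ with $v(x_c) \geq 3$. The equation gives $v(y_c) \geq 4$, so $v = v_c$.

(b) Let $v$ be of type (C). The quadratic part of the equation is $(\alpha x' + \beta y')^2$ with $\alpha \neq 0$, and we may assume that it is $x'^2$. The cubic part contains $z'^3$ and $y't'^2$, but none of $t'^3, z't'^2, z'^2t'$. So the point $x' = y' = z' = 0$, which is determined by $I_2$, is a smooth inflection point of the cubic curve. Its tangent line meets the curve nowhere else. Every component of the curve meets that line, so the curve is irreducible.

Conversely, suppose that the curve is irreducible, and fix a smooth inflection point. Choose coordinates in which the equation is $x^2 + g(y,z,t)$, the point is $x = y = z = 0$, and the cubic part of $g$ is $z^3 + y(t^2 + q)$ with $q \in (y,z)$. For $c \in \CC$, define $x_c$ and $y_c$ by
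\[
x = x_c + ct^2, \qquad y = y_c + \theta_1t^2 + \theta_2x_c + \theta_3zt + \theta_4t^3.
\]
Give $x_c, y_c, z, t$ the weights $(3,4,2,1)$. The only monomials of weight less than $6$ that can occur in the equation are $t^4$, $x_ct^2$, $zt^3$ and $t^5$. Their coefficients are
\[
\theta_1 + c^2 + \gamma, \qquad \theta_2 + 2c, \qquad \theta_3 + \gamma'(\theta_1), \qquad \theta_4 + \gamma''(\theta_1),
\]
where the constant $\gamma$ and the polynomials $\gamma', \gamma''$ depend only on $g$. All four vanish for a unique choice of the $\theta_i$, which is polynomial in $c$. The equation then reads
\[
y_c(t^2 + h_1) + h_0(x_c,z,t), \qquad \wt h_0 = 6,
\]
where $h_0$ contains $x_c^2$ and $z^3$, and $h_1$ has multiplicity at least $2$ and does not contain $t^2$. Lemma~\ref{lem:terminal} gives contractions $v_c$, which are distinct as in (a).

Let $v$ be any contraction of type (C) with this inflection point. Then $v(x), v(y), v(z) \geq 2$ and $v(t) = 1$. Since $x \in J$, \eqref{equ:jac} gives $c \in \CC$ with $v(x_c) \geq 3$. Then $v(y_c) \geq 2$, $v(h_1) \geq 3$ and $v(h_0) \geq 6$. So $v(y_c) \geq 4$ and $v = v_c$.
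\end{proof}

\section{Counting divisorial contractions}

\begin{theorem} \label{thm:families}
Let $P$ be a singular point of a terminal 3-fold. Only finitely many $\varphi \in \DC(P)$ have $m(\varphi) = 0$. The other contractions are exactly the members of the following finitely many families, and on each family $m(\varphi)$ equals the dimension of the parameter space.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $P$ has a presentation \eqref{equ:cA}: one family over $U$ for each admissible triple with $U \neq 0$.
\item If $P$ is $\VV(xy + z^2 + t^3)$: two families over $\CC^3$.
\item If $P$ is $\VV(xy + z^3 + t^4)$: one family over $\CC^*$.
\item If $P$ is a $cD_4$-point with irreducible cubic curve: nine, three or one disjoint families over $\CC$, according as the curve is smooth, nodal or cuspidal.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:class}, every contraction has discrepancy at most $1$ or is of one of the types (A)--(F). By Propositions~\ref{prop:easy} and~\ref{prop:D}, those outside the types (A), (B) and (C) are finite in number and have $m(\varphi) = 0$. The three remaining types are described in Propositions~\ref{prop:A}, \ref{prop:B} and~\ref{prop:C}, and Lemma~\ref{lem:terminal} gives $m(\varphi)$ in type (C). A smooth, nodal or cuspidal plane cubic has nine, three or one smooth inflection points.
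\end{proof}

\begin{theorem} \label{thm:count}
Let $P$ be a point of a terminal 3-fold $X$. Up to isomorphism over $X$, the number of divisorial contractions with centre $P$ is uncountable in the following cases and finite in all other cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ is smooth;
\item $P$ is a $cA/n$-point, $n \geq 1$, satisfying $(*)$;
\item $P$ is isomorphic to $\VV(xy + z^2 + t^3)$ or $\VV(xy + z^3 + t^4)$;
\item $P$ is a $cD_4$-point with irreducible cubic curve.
\end{enumerate}
\end{theorem}

\begin{proof}
The smooth case is \cite[Theorem~6.5(a)]{Pae24}. By Theorem~\ref{thm:families}, it remains to show that $(*)$ holds if and only if $P$ has a presentation \eqref{equ:cA} with an admissible triple for which $U \neq 0$.

Suppose that $U \neq 0$. After exchanging $x$ and $y$ if necessary, and adjusting $b$, the space $U$ contains a monomial $x^it^j$. Then $i \geq b$, $ir_1 < e$ and $ir_1 \equiv e \pmod n$. So $n\sigma \geq e \geq ir_1 + n \geq b + n$, which is $(*)$.

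Conversely, suppose that $(*)$ holds. Then the triple $(1,\, k(b+n) - 1,\, b+n)$ is admissible, and its space $U$ contains $x^b$.
\end{proof}

The next two examples show how far the discrepancy is from deciding the count.

\begin{example} \label{exa:cD}
Let $a \geq 3$ and $k \geq 5$ be odd, put $2r+1 = ak$, and let
\[
X = \VV(x^2 + xt^r + y^2t + z^k).
\]
This is an isolated $cD_{k+1}$-point, so $\DC(P)$ is finite. The weights $(r+1,r,a,1)$ are pairwise coprime, and the initial form $xt^r + y^2t + z^k$ is singular only along the $x$-axis. The weighted blowup has two singular points, of the terminal types $\frac1{r+1}(-1,a,1)$ and $\frac1r(1,a,-1)$. So it is a divisorial contraction, and its discrepancy $a$ can be arbitrarily large.

The involution $x \mapsto -x - t^r$ changes the value of $x$ and so gives a second contraction of discrepancy $a$. For $k \geq 9$ this attains the bound in Proposition~\ref{prop:D}.
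\end{example}

\begin{example}
At a $cA/n$-point with $n \geq 2$ we can arrange $b \leq n/2$. So a contraction of discrepancy at least $3/2$ forces $(*)$, and $\DC(P)$ is uncountable. The constant $3/2$ is optimal. Let $n \geq 5$ be prime, put $b = (n-1)/2$ and $e = 3b$, and let
\[
X = \VV(xy + z^n + t^e) \subseteq \CC^4/\tfrac1n(1,-1,b,0).
\]
Here $\sigma = e/n < 1 + b/n$, so $U = 0$ for every admissible triple and $\DC(P)$ is finite. Choose $0 < r_1 < ne$ with $r_1 \equiv 3 \pmod n$ and $r_1 \equiv 1 \pmod e$. Then $(r_1, ne - r_1, e)$ is admissible and gives a contraction of discrepancy $\frac32 - \frac3{2n}$.
\end{example}

We end with the statement in arbitrary dimension.

\begin{theorem} \label{thm:higher}
Let $X$ be a terminal variety of any dimension $d \geq 2$, and let $P$ be a smooth point or an isolated singular point of $X$. Then $\DC(P)$ is finite or uncountable.
\end{theorem}

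\begin{proof}
We may assume that $X$ is projective and smooth away from $P$. Suppose that $\DC(P)$ is countable.

\emph{Step 1: there is an integer $C$ such that $a \leq C\,v(\fm)$ for all $\varphi \in \DC(P)$.} Let $\xi$ be a germ of a holomorphic vector field on $X$ that vanishes at $P$. Its flow acts on the germ, and hence on $\DC(P)$. For each $j$, the map $s \mapsto \exp(s\xi)I_j$ is a continuous map from $\CC$ to a Grassmannian of subspaces of $\cO/\fm^j$. Its image is countable, so it is constant. Thus $v(\xi h) \geq v(h)$ for all $h$. This means that $\xi$ is regular and tangent to $E$ at a general point of $E$.

Let $\Omega$ generate $\cO_X(rK_X)$ at $P$, where $r$ is the index. For such vector fields $\xi_1, \dots, \xi_d$, the function $\langle \Omega, (\xi_1 \wedge \dots \wedge \xi_d)^{\otimes r} \rangle$ has value at least $r(a+1)$ under $v$. These functions do not depend on $\varphi$. Their only common zero is $P$, because $X \setminus \{P\}$ is smooth. So the ideal they generate contains $\fm^{rC}$ for some $C$, and $a + 1 \leq C\,v(\fm)$.

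\emph{Step 2: there is an integer $l$ such that every $\varphi$ is the normalised blowup of an ideal containing $\fm^{lC}$.} Fix a very ample divisor $H$ on $X$. By Step~1 we have $I_{ja} \supseteq \fm^{jC}$, so $I_{ja} \otimes \cO_X(jCH)$ is globally generated for all $j$. Hence $C\varphi^*H - aE$ is semiample. Choose an effective $B \sim_\QQ C\varphi^*H - aE$ such that $(Y,B)$ is $\frac12$-lc. Then
\[
K_Y + B \sim_\QQ \varphi^*(K_X + CH),
\]
and $-K_Y$ is ample over $X$.

Birkar's theorem \cite{Bir24} says in particular that, for a fixed projective base $X$, a fixed divisor $L$ on it and fixed $\epsilon > 0$, the $d$-dimensional $Y$ with $-K_Y$ big over $X$ that carry an $\epsilon$-lc pair with $K_Y + B \sim_{\mathbb R} \varphi^*L$ form a bounded family. In a bounded family of klt varieties the Cartier index of $K_Y$ is bounded \cite[Lemma~2.24]{Bir19}. So there is an $N$, independent of $\varphi$, such that $NK_X$ and $NK_Y$ are Cartier.

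Fix an ample Cartier divisor $A$ with $A - K_X - CH$ ample. Then $\varphi^*A - K_Y$ is nef and big. So $D := N(2\varphi^*A - K_Y)$ is nef and Cartier, and $D - K_Y$ is nef and big. By effective base point freeness \cite[Theorem~1.1]{Kol93}, a multiple of $D$ depending only on $d$ is free. Thus there is an $l$, independent of $\varphi$, such that $laE$ is Cartier and $I_{la}\cO_Y = \cO_Y(-laE)$. Then $Y$ is the normalised blowup of $I_{la} \supseteq \fm^{lC}$.

\emph{Step 3: finiteness.} The ideals $I$ with $\fm^{lC} \subseteq I \subseteq \fm$ are parametrised by a scheme $\mathcal H$ of finite type. Let $\mathcal H_0$ be the set of those whose normalised blowup is a divisorial contraction. This set is constructible. Indeed, over an irreducible subvariety $T \subseteq \mathcal H$, form the normalised blowup of the universal ideal and a log resolution of it. Over a dense open subset of $T$, both constructions commute with passing to fibres, and the number of exceptional components and the discrepancies are constant. When there is only one component, it is $\QQ$-Cartier and relatively anti-ample, so these data decide membership of $\mathcal H_0$. Hence $\mathcal H_0$ contains or misses a dense open subset of $T$.

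For $\varphi \in \DC(P)$ and $j \geq 1$ with $jE$ Cartier, the set $\{I \in \mathcal H \mid I\cO_Y = \cO_Y(-jE)\}$ is locally closed. These countably many disjoint sets cover $\mathcal H_0$. Since $\CC$ is uncountable, only finitely many of them are non-empty. By Step~2 there is a non-empty one for every $\varphi$. So $\DC(P)$ is finite.
\end{proof}

\end{document}
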